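\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage[sc, small, center]{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\res}{res}
\newcommand{\Ell}{\mathcal{E}\ell\ell}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\pt}{\mathrm{pt}}

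\begin{document}

\begin{center}
{\bf EQUIVARIANT ELLIPTIC COHOMOLOGY AND FOURIER SERIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 8mm

\begin{abstract}
We give a short proof that the complex-analytic equivariant elliptic cohomology of Rezk and Spong is a cohomology theory, for every compact Lie group, and that its stalks are computed by fixed points. The key step is read off from a Fourier series on the 2-torus. Spong's theorem also asserts that the values of the theory are cocartesian sections. We show that this assertion fails for every nontrivial group, characterise the complexes for which it holds, and prove base change formulas valid for all finite complexes.
\end{abstract}

\tableofcontents

\footnotetext{2020 Mathematics Subject Classification 55N34, 55N91}

\section{Introduction}

Grojnowski \cite{Groj} defined equivariant elliptic cohomology over $\C$ by gluing together the Borel cohomology of various fixed-point spaces. Rezk \cite{Rezk} proposed to obtain it from a single space, the double free loop space. Spong \cite{Spong21} carried this out for tori, using an inverse limit technique of Kitchloo \cite{Kitchloo}. In \cite{Spong}, working from an outline of Rezk \cite{Rezktalk}, he treated all compact Lie groups and all principal bundles over a 2-torus. Other models include the de Rham model of Berwick-Evans and Tripathy \cite{BET} and the algebro-geometric models of Sibilla and Tomasini \cite{ST} and of Bouaziz and Khan \cite{BK}.

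It is not evident that the functor of \cite{Spong} is a cohomology theory. It is built from a mapping space and an inverse limit, and neither operation is exact. The purpose of this paper is to give a short proof of this fact, and to correct the accompanying statement about change of group. \\

\noindent {\bf Summary of the construction.} Fix a compact Lie group $G$. Consider pairs $(P,T)$, where $P\to\Sigma$ is a smooth principal $G$-bundle over a 2-dimensional torus and $T$ is a compact abelian group of automorphisms of $P$, which may move the base. A {\em frame} is a homomorphism $\gamma:\C\to T$ through which $\C$ acts transitively on $\Sigma$. The frames form an open subset $\Fr(T)$ of the complex vector space $T^\C:=\Hom(\C,T)$.

Every $T$-space $Y$ has an associated graded sheaf $\cH^\bullet_T(Y)$ on $T^\C$. It is the inverse limit, over finite $T$-complexes mapping to $Y$, of Borel cohomology tensored with holomorphic functions. For a finite $G$-complex $X$ one sets
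\[
LX:=\Map_G(P,X), \qquad \Ell^\bullet_{P,T}(X):=\cH^\bullet_T(LX)_{\Fr(T)},
\]
where the last subscript denotes restriction. A morphism $\phi:(P,T)\to(P',T')$ induces a transition map
\[
h_\phi:\phi^*\Ell^\bullet_{P',T'}(X)\longrightarrow\Ell^\bullet_{P,T}(X).
\]
The sheaves and transition maps together form a {\em section} $\Ell^\bullet_G(X)$, which is {\em cocartesian} if every $h_\phi$ is invertible. \\

\noindent {\bf Main results.} Let $Y^\gamma$ be the subspace of $Y$ fixed by $\gamma(\C)$, and put $Y^S:=\bigcup_{\gamma\in S}Y^\gamma$ for $S\subset T^\C$. We abbreviate $(LX)^\gamma$ to $L_\gamma X$. The following two theorems are the first clause of Theorem A, and Theorem B, of \cite{Spong}. We prove them in the same generality, using only the definitions from that paper.\\

\noindent THEOREM A. {\em For every compact Lie group $G$, the functor $\Ell^\bullet_G$ is a cohomology theory on finite $G$-complexes. That is, it is homotopy invariant, and its reduced version is exact on cofibre sequences and has a suspension isomorphism natural in $(X,P,T)$.}\\

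\noindent THEOREM B. {\em Restriction to fixed points gives isomorphisms, natural in $(X,P,T)$,
\begin{enumerate}[(i)]
\item $\Ell^\bullet_{P,T}(X)\cong\cH^\bullet_T\big((LX)^{\Fr(T)}\big)_{\Fr(T)}$ of sheaves, and
\item $\Ell^\bullet_{P,T}(X)_\gamma\cong\cH^\bullet_T(L_\gamma X)_\gamma$ of stalks at each frame $\gamma$.
\end{enumerate}}

The second clause of \cite[Theorem A]{Spong} says that $\Ell^\bullet_G(X)$ is always cocartesian. We do not prove this clause, because it is false. For $X=G=\Z/2$, one of the transition maps is the diagonal $\cO^\bullet\to\cO^\bullet\times\cO^\bullet$ on stalks. The next theorem takes its place. Cohomology has complex coefficients.\\

\noindent THEOREM C. {\em Let $X$ be a finite $G$-complex.
\begin{enumerate}[(i)]
\item The section $\Ell^\bullet_G(X)$ is cocartesian if and only if $H^\bullet_T(L_\gamma X)\to H^\bullet(L_\gamma X)$ is surjective for all $(P,T)$ and all $\gamma\in\Fr(T)$.
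\item If $G$ is nontrivial, then $\Ell^\bullet_G(G)$ is not cocartesian.
\item Let $\phi:(P,T)\to(P,T')$ be an inclusion. If $T'/T$ is finite, then $h_\phi$ is an isomorphism onto the $T'/T$-invariants. If $T$ is the kernel of a surjection $\chi:T'\to\R/\Z$, then at each $\gamma\in\Fr(T)$ there is an exact sequence
\[
0\to\big(\phi^*\Ell^\bullet_{P,T'}(X)\big)_\gamma\xrightarrow{h_\phi}\Ell^\bullet_{P,T}(X)_\gamma\to\Ell^{\bullet-1}_{P,T'}(X)_\gamma\xrightarrow{\chi}\Ell^{\bullet+1}_{P,T'}(X)_\gamma .
\]
\end{enumerate}}

Every morphism is a composite of an isomorphism and inclusions of these two kinds, so part (iii) accounts for all of the transition maps.\\

\noindent {\bf Relationship to earlier proofs.} The only earlier proof of Theorems A and B for general $G$ that we know is the one in \cite{Spong}, and we keep its strategy of localising to fixed points. The crux is to show that $L_\delta X\subset L_\gamma X$ for all frames $\delta$ near $\gamma$. In \cite[Lemma 6.16 and Proposition 6.17]{Spong} this is done by attaching a lattice to each frame, identifying the lattices of different frames, and comparing holonomies. That requires four neighbourhoods for each isotropy group of $X$, and then a finiteness statement about isotropy groups.

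We instead place $X$ inside a representation and expand each point of $LX$ in a Fourier series. The group $T$ acts diagonally on the coefficients $c_{k,m}$, where $1\le k\le n$ and $m\in\Z^2$. This computes the fixed points of all frames at once:
\[
L_\delta X=\{f\mid c_{k,m}(f)=0\text{ whenever }m\neq w_k(\delta)\},
\]
for certain continuous functions $w_k:\Fr(T)\to\R^2$. The required inclusion then holds because $\Z^2$ is closed and discrete in $\R^2$. Connections, lattices of frames and the counting of isotropy groups all drop out. Theorems A and C are then read off from a single local formula for $\Ell^\bullet_{P,T}(X)$.\\

\noindent {\bf Outline of the paper.} Section \ref{s2} identifies $L_\gamma X$ by viewing $P$ as a homogeneous space. Section \ref{s3} defines $\cH^\bullet_T$ and proves its localisation theorem. Section \ref{s4} proves the three theorems and ends with the Fourier argument. Section \ref{cocart}, on Theorem C, is not needed for Theorems A and B.\\

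\noindent {\bf Notation and conventions.} Spaces are compactly generated weak Hausdorff, subgroups are closed, homomorphisms are continuous, and $G$ acts on the right. As in \cite{Spong}, compact abelian groups are taken to be Lie groups. A {\em finite complex} is a finite equivariant CW complex. Characters take values in $\R/\Z$, and $e(s):=\exp(2\pi is)$. We write $H^\bullet_T(Y)$ for Borel cohomology with coefficients in $\C$, and $H_T$ for $H^\bullet_T(\pt)$. Beyond textbook topology and character theory we use three facts.
\begin{enumerate}
\item[(F1)] For $H\le G$, a finite $G$-complex is $H$-homotopy equivalent to a finite $H$-complex \cite[Theorem A]{Illman}.
\item[(F2)] Every orbit of $G$ embeds equivariantly in a finite-dimensional representation \cite[Theorem 0.5.2]{Bredon}.
\item[(F3)] The ring of holomorphic germs at a point of $\C^r$ is flat over $\C[z_1,\dots,z_r]$ \cite{Serre}.
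\end{enumerate}

\noindent {\bf Acknowledgements:} The construction is due to Rezk and Spong. Lemma \ref{fixed}, Theorem \ref{local} and Proposition \ref{nbhd} are stated in \cite{Spong}. Our proof of Theorem \ref{local} is Spong's argument with the inverse map written out, and its first step is classical \cite{AB}. Fourier decomposition is a familiar tool for the normal bundle of the constant loops, going back to Atiyah and Witten; see \cite{AM}. Embedding a $G$-space in a representation goes back to Mostow and Palais \cite{Mostow,Palais}, and such an embedding is a standing hypothesis in \cite{BET}. The condition in Theorem C(i) is the usual condition of equivariant formality; see for example \cite{AFP}.

\section{Geometric ingredients}\label{s2}

\subsection{Frames and characters}\label{frames}

Fix a pair $(P,T)$ and a point $p\in P$. We assume that $\Fr(T)$ is nonempty, since otherwise there is nothing to prove about sheaves on it. Then $T$ acts transitively on $\Sigma$. Let $A\le T$ be the stabiliser of the fibre through $p$, and define a homomorphism
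\[
\rho:A\to G\qquad\text{by}\qquad a(p)=p\,\rho(a).
\]
We let $A$ act on $G$-spaces through $\rho$. The compact abelian Lie group $T/A$ is homeomorphic to $\Sigma$, so there are characters $\theta_1,\theta_2$ of $T$ which identify $T/A$ with $\bT^2:=\R^2/\Z^2$.

Put $\omega:=\Hom(\C,\R/\Z)=\Hom_\R(\C,\R)$. A scalar $\lambda\in\C$ acts on $T^\C$ and on $\omega$ by precomposition with multiplication by $\bar\lambda$. Each character $\chi$ of $T$ gives a linear map $T^\C\to\omega$, $\delta\mapsto\chi\delta$. A homomorphism $\C\to\bT^2$ is onto exactly when its linear lift $\C\to\R^2$ is invertible. Hence
\begin{equation}\label{basis}
\delta\in\Fr(T)\iff\theta_1\delta,\ \theta_2\delta\text{ form a real basis of }\omega .
\end{equation}
In particular $\Fr(T)$ is open and $\C^\times$-invariant.

\subsection{Maps fixed by a frame}

The group $T$ acts on $LX=\Map_G(P,X)$ by precomposition. For pointed $X$ there is a natural $T$-map
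\[
\sigma:S^1\wedge LX\to L(S^1\wedge X),\qquad\sigma(s\wedge f)(q)=s\wedge f(q).
\]

\begin{lemma}\label{fixed}
Let $\gamma$ be a frame, let $K\le T$ be the closure of $\gamma(\C)$, and put $B:=A\cap K$. Evaluation at $p$ is a natural $A$-homeomorphism $L_\gamma X\cong X^B$. The functor $L_\gamma$ preserves mapping cones, and $\sigma$ restricts to a $T$-homeomorphism $S^1\wedge L_\gamma X\cong L_\gamma(S^1\wedge X)$. If $X$ is a finite $G$-complex, then $L_\gamma X$ is $T$-homotopy equivalent to a finite $T$-complex.
\end{lemma}

\begin{proof}
Since $K$ is transitive on $\Sigma$, the compact group $K\times G$ acts transitively on $P$ by $q\cdot(k,g)=k^{-1}(q)g$. The stabiliser of $p$ is $\{(b,\rho(b))\mid b\in B\}$. Now $L_\gamma X$ is the space of $K\times G$-maps $P\to X$, where $K$ acts trivially on $X$. The space of maps out of an orbit is the fixed-point space of the stabiliser, which gives the first claim.

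Transitivity also gives $T=KA$, so $T$ acts on $L_\gamma X$ through $T/K=A/B$. It is therefore enough to prove the other claims for the functor $X\mapsto X^B$ with values in $A/B$-spaces. This functor preserves mapping cones and suspensions. By (F1) applied to $\rho(A)$, a finite $G$-complex $X$ is $A$-homotopy equivalent to a finite $A$-complex $Z$. Then $X^B$ is equivalent to the finite $A/B$-complex $Z^B$.
\end{proof}

\section{Complex analytic equivariant cohomology}\label{s3}

\subsection{The functors $\cF^\bullet_T$ and $\cH^\bullet_T$}

Let $T$ be a compact abelian Lie group. Let $\cO^{2j}_T$ be the sheaf of holomorphic functions on $T^\C$ with values in $\omega^{\otimes j}$, for $j\in\Z$, and put $\cO^{2j+1}_T=0$. The ring $H_T$ is the symmetric algebra on the complexified character group of $T$, placed in degree two. Sending $\chi$ to the function $\delta\mapsto\chi\delta$ makes $\cO^\bullet_T$ a sheaf of $H_T$-algebras. For any $T$-space $Y$ put
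\[
\cF^\bullet_T(Y):=H^\bullet_T(Y)\otimes_{H_T}\cO^\bullet_T .
\]
On finite complexes the integral coefficients used in \cite{Spong} give the same sheaf, because $\cO^\bullet_T$ is a $\C$-algebra.

Each stalk $\cO^\bullet_{T,\delta}$ is flat over $H_T$. Indeed, choose a nonzero $u\in\omega$ and linear coordinates $z_i$ on $T^\C$. The structure map is then the composite
\[
H_T=\C[z_1u,\dots,z_ru]\subset H_T[u^{\pm1}]=\C[z_1,\dots,z_r][u^{\pm1}]\subset\cO^0_{T,\delta}[u^{\pm1}]=\cO^\bullet_{T,\delta}.
\]
The first extension is free and the second is flat by (F3). So $\cF^\bullet_T$ inherits the exact sequences of Borel cohomology, as well as its homotopy invariance and suspension isomorphism.

\begin{definition}
The functor $\cH^\bullet_T$ is the right Kan extension of $\cF^\bullet_T$ from finite $T$-complexes to all $T$-spaces. Thus an element of $\cH^n_T(Y)(W)$, for $W\subset T^\C$ open, is a family
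\[
s_\alpha\in\cF^n_T(Z)(W),\qquad\alpha:Z\to Y\text{ a $T$-map from a finite $T$-complex},
\]
such that $s_{\alpha j}=j^*s_\alpha$ for every map $j:Z'\to Z$ of finite $T$-complexes.
\end{definition}

The two ends of a cylinder show that $s_\alpha$ depends only on the homotopy class of $\alpha$. Hence $\cH^\bullet_T$ is homotopy invariant. By cellular approximation, it also makes no difference whether $j$ is required to be cellular. There is a natural map
\begin{equation}\label{compare}
\kappa:\cF^\bullet_T(Y)\to\cH^\bullet_T(Y),\qquad\kappa(s)_\alpha=\alpha^*s .
\end{equation}
For a finite complex it has the inverse $s\mapsto s_{\mathrm{id}}$. So $\kappa$ is invertible whenever $Y$ is $T$-homotopy equivalent to a finite complex.

The group $\C^\times$ acts on all of these sheaves through its actions on $T^\C$ and $\omega$, and trivially on Borel cohomology. The maps of sheaves below are induced by maps in Borel cohomology and by linear maps of the spaces $T^\C$, so they are $\C^\times$-equivariant.

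\subsection{Localisation}

\begin{theorem}\label{local}
For every $T$-space $Y$ and every $\C^\times$-invariant open set $S\subset T^\C$, the restriction map $\cH^\bullet_T(Y)_S\to\cH^\bullet_T(Y^S)_S$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $Z$ be a finite $T$-complex. As $T$ is abelian, $Z^S$ is a subcomplex. Take $\delta\in S$ and a cell $T/M\times D^d$ not in $Z^S$. Then $\delta(\C)\not\subset M$, so some character $\chi$ vanishes on $M$ and has $\chi\delta\ne0$. This character annihilates $H^\bullet_T(T/M)=H_M$ and is a unit in $\cO^\bullet_{T,\delta}$. Hence $\cF^\bullet_T(T/M)_\delta=0$. By induction on cells, the restriction map
\[
r_Z:\cF^\bullet_T(Z)_S\to\cF^\bullet_T(Z^S)_S
\]
is invertible.

Now let $s\in\cH^n_T(Y^S)(W)$ with $W\subset S$. Each $\alpha:Z\to Y$ restricts to a map $\alpha^S:Z^S\to Y^S$, so an extension $\tilde s$ of $s$ to $Y$ must be given by
\[
\tilde s_\alpha=r_Z^{-1}(s_{\alpha^S}).
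\]
This formula defines a compatible family because $r_Z$ is natural in $Z$. The family extends $s$ because $r_Z(s_\alpha)=s_{\alpha^S}$ whenever $\alpha$ lands in $Y^S$.
\end{proof}

\section{Equivariant elliptic cohomology}\label{s4}

\subsection{Functoriality in $(P,T)$}\label{functor}

The pairs $(P,T)$ are the objects of the abelian orbit category of the 2-loop groupoid. A morphism $\phi:(P,T)\to(P',T')$ is a $G$-diffeomorphism $g:P'\to P$ with $g^{-1}Tg\le T'$, taken up to precomposition with $T'$. It is therefore an isomorphism followed by an inclusion of subgroups of $\Aut(P')$. We also write $\phi$ for the induced maps $T^\C\to T'^\C$ and $\Fr(T)\to\Fr(T')$.

A section assigns to each $(P,T)$ a $\C^\times$-equivariant sheaf $\cJ_{P,T}$ of $\cO^\bullet_T$-algebras on $\Fr(T)$ (of modules, in the reduced case). To each $\phi$ it assigns a map $h_\phi:\phi^*\cJ_{P',T'}\to\cJ_{P,T}$, compatibly with composition, where $\phi^*$ is the pullback of $\cO^\bullet$-modules. In the fibration of \cite[Section 4]{Spong} the morphism $(\phi,\mathrm{id})$ is a cocartesian lift of $\phi$, and such lifts are unique up to isomorphism. So a section is cocartesian in the sense of that paper exactly when all $h_\phi$ are invertible.

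We recall the transition maps of $\Ell^\bullet_G(X)$. Isomorphisms act by transport of structure. For an inclusion $\phi$ of $T$ in $T'$ and a $T'$-space $Y$, restricting the group and restricting functions gives $\res:\cF^\bullet_{T'}(Y)\to\phi_*\cF^\bullet_T(Y)$. A $T$-map $\alpha:Z\to Y$ from a finite complex is the composite of $\iota:Z\to Z\times_TT'$ with a unique $T'$-map $\alpha':Z\times_TT'\to Y$. Define
\[
h_\phi:\phi^*\cH^\bullet_{T'}(Y)\to\cH^\bullet_T(Y)\qquad\text{by}\qquad h_\phi(s\otimes1)_\alpha=\iota^*\res(s_{\alpha'}).
\]
This map is natural in $Y$, agrees with $\res$ under $\kappa$, and respects composition because induction is transitive. An element $t\in T'$ acts trivially on $T'$-equivariant Borel cohomology, so $s_{t\alpha'}=s_{\alpha't}=s_{\alpha'}$. Thus the choice of the representative $g$ does not matter. Taking $Y=LX$ and restricting to frames gives the section $\Ell^\bullet_G(X)$. For pointed $X$, the reduced version $\widetilde{\Ell}{}^\bullet_G(X)$ is the kernel of restriction to the basepoint.

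\subsection{Main results}

From now on $X$ is a finite $G$-complex. The following proposition is proved in Section \ref{fourier}, using only Section \ref{frames} and (F2).

\begin{proposition}\label{nbhd}
Each frame $\gamma$ has a $\C^\times$-invariant open neighbourhood $U\subset\Fr(T)$ such that $L_\delta X\subset L_\gamma X$ for all $\delta\in U$.
\end{proposition}

For such a neighbourhood we have $(LX)^U=L_\gamma X$. Hence there are isomorphisms
\begin{equation}\label{chart}
\Ell^\bullet_{P,T}(X)_U\xrightarrow{\ \sim\ }\cH^\bullet_T(L_\gamma X)_U\xleftarrow[\kappa]{\ \sim\ }\cF^\bullet_T(L_\gamma X)_U ,
\end{equation}
the first by Theorem \ref{local} and the second by Lemma \ref{fixed} and \eqref{compare}. On stalks they give
\begin{equation}\label{stalk}
\Ell^\bullet_{P,T}(X)_\gamma\cong H^\bullet_T(L_\gamma X)\otimes_{H_T}\cO^\bullet_{T,\gamma}.
\end{equation}
Both arrows in \eqref{chart} are restrictions of natural maps defined on all of $\Fr(T)$, and $L_\gamma X$ does not change when $T$ is enlarged. So \eqref{stalk} is independent of $U$, is natural in $X$, and identifies $h_\phi$ with restriction of the group in Borel cohomology. Moreover, for $\delta\in U$, the isomorphism \eqref{stalk} at $\delta$ is the stalk of \eqref{chart} followed by restriction along $L_\delta X\subset L_\gamma X$.

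\begin{proof}[Proof of Theorem B]
Part (ii) is the stalk at $\gamma$ of the first arrow in \eqref{chart}. Part (i) is Theorem \ref{local} with $S=\Fr(T)$. For $T\le T'$, the transition map of its target is $h_\phi$ followed by restriction along $(LX)^{\Fr(T)}\subset(LX)^{\Fr(T')}$. Naturality in $(P,T)$ therefore follows from the naturality of $h_\phi$ in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Both $L$ and $\cH^\bullet_T$ respect homotopies, so $\Ell^\bullet_G$ is homotopy invariant.

Exactness can be checked on stalks. By \eqref{stalk}, the stalk of the reduced theory at $\gamma$ is obtained by applying $L_\gamma$, then $\widetilde H^\bullet_T$, then $-\otimes_{H_T}\cO^\bullet_{T,\gamma}$. The first functor preserves cofibre sequences by Lemma \ref{fixed}, the second turns them into exact sequences, and the third is exact.

For the suspension isomorphism, choose for each $\gamma$ a neighbourhood $U$ as in Proposition \ref{nbhd} which serves for both $X$ and $S^1\wedge X$. Then \eqref{chart}, the map $\sigma$ and the suspension isomorphism of Borel cohomology give
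\[
\widetilde{\Ell}{}^{\bullet+1}_{P,T}(S^1\wedge X)_U\cong\widetilde\cF^{\bullet+1}_T(S^1\wedge L_\gamma X)_U\cong\widetilde\cF^\bullet_T(L_\gamma X)_U\cong\widetilde{\Ell}{}^\bullet_{P,T}(X)_U .
\]
Let $\delta\in U$. Borel suspension commutes with restriction along $L_\delta X\subset L_\gamma X$. So under \eqref{stalk} the stalk of this composite at $\delta$ is the suspension isomorphism of $L_\delta X$, which does not depend on $\gamma$ or $U$. The local isomorphisms therefore glue over $\Fr(T)$. The result is natural in $(X,P,T)$, as one sees on stalks, since Borel suspension is natural in both the space and the group.
\end{proof}

\begin{remark}
The map $\sigma$ need not be a homeomorphism before passing to fixed points, although it is used as one in \cite[Proposition 6.14]{Spong}. For trivial $G$ and $X=S^0$ it is the inclusion of the constant maps $S^1\subset\Map(\Sigma,S^1)$.
\end{remark}

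\subsection{Conditions for $\Ell^\bullet_G(X)$ to be cocartesian}\label{cocart}

\begin{example}\label{counter}
Let $G$ be nontrivial. Let $C\le G$ be a circle if $\dim G>0$, and a nontrivial cyclic subgroup otherwise. Take
\[
X=G,\qquad P=\bT^2\times G,\qquad T=\bT^2\ \le\ T'=\bT^2\times C,
\]
where $T'$ acts on $P$ by left translation. Let $\phi$ be the inclusion and let $\gamma:\C=\R^2\to T$ be the projection. Then $LX=\Map(\bT^2,G)$, and $L_\gamma X=G$ is the space of constant maps. By \eqref{stalk},
\[
\Ell^\bullet_{P,T}(X)_\gamma\cong H^\bullet(G)\otimes_\C\cO^\bullet_{T,\gamma}.
\]
Since $H^\bullet_{T'}(G)=H_T\otimes H^\bullet(C\backslash G)$, the image of $h_\phi$ is spanned by the classes pulled back from $C\backslash G$. But $H^\bullet(C\backslash G)\to H^\bullet(G)$ is not surjective in degree $\dim G$. So $h_\phi$ is not surjective.

For $G=\Z/2$, the stalk of $h_\phi$ is the diagonal $\cO^\bullet_{T,\gamma}\to\cO^\bullet_{T,\gamma}\times\cO^\bullet_{T,\gamma}$. For $G=U(1)$, its source vanishes in odd degrees and its target does not. Thus the failure persists if only connected groups $T$ are allowed.
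\end{example}

\begin{remark}
The error in \cite{Spong} is in the proof of Proposition 6.7. That proof uses a section of the projection $T'/T\times Y\to Y$, which need not exist equivariantly. It also uses a K\"unneth isomorphism for $T'/T\times Y$, which fails for $Y=T'/T$.
\end{remark}

\begin{proof}[Proof of Theorem C]
Part (ii) is Example \ref{counter}. For the other parts it suffices to consider an inclusion $T\le T'$ and a frame $\gamma\in\Fr(T)$. Put $Z:=L_\gamma X$. By \eqref{stalk}, the stalk of $h_\phi$ at $\gamma$ is the restriction map
\begin{equation}\label{change}
H^\bullet_{T'}(Z)\otimes_{H_{T'}}\cO^\bullet_{T,\gamma}\longrightarrow H^\bullet_T(Z)\otimes_{H_T}\cO^\bullet_{T,\gamma}.
\end{equation}

(i) Assume the surjectivity condition, and lift a homogeneous basis of $H^\bullet(Z)$ to $H^\bullet_{T'}(Z)$. By the Leray--Hirsch theorem, the lifts form an $H_{T'}$-basis of $H^\bullet_{T'}(Z)$ and their restrictions form an $H_T$-basis of $H^\bullet_T(Z)$. So \eqref{change} is invertible.

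Conversely, assume that the section is cocartesian. Given any $(P,T')$ and $\gamma\in\Fr(T')$, let $T$ be the closure of $\gamma(\C)$. This is a torus, so $T'=T\times Q$ for some subgroup $Q$. Since $T$ acts trivially on $Z$, we have
\[
H^\bullet_{T'}(Z)=H_T\otimes H^\bullet_Q(Z)\qquad\text{and}\qquad H^\bullet_T(Z)=H_T\otimes H^\bullet(Z).
\]
The target of \eqref{change} is therefore $H^\bullet(Z)\otimes_\C\cO^\bullet_{T,\gamma}$. Its image is $I\otimes_\C\cO^\bullet_{T,\gamma}$, where $I$ is the image of $H^\bullet_{T'}(Z)$ in $H^\bullet(Z)$. Hence $I=H^\bullet(Z)$.

(iii) If $T'/T$ is finite, then $H_{T'}=H_T$, and the transfer gives $H^\bullet_{T'}(Z)=H^\bullet_T(Z)^{T'/T}$. By averaging, invariants commute with the tensor product in \eqref{change}.

If $T$ is the kernel of a surjective character $\chi$, then $Z\times_TET'\to Z\times_{T'}ET'$ is a principal circle bundle with Euler class $\chi$. Its Gysin sequence gives an exact sequence of $H_{T'}$-modules
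\[
0\to H^\bullet_{T'}(Z)/(\chi)\to H^\bullet_T(Z)\to H^{\bullet-1}_{T'}(Z)\xrightarrow{\chi}H^{\bullet+1}_{T'}(Z).
\]
Tensor it with the flat module $\cO^\bullet_{T',\gamma}$. Since $H_T=H_{T'}/(\chi)$ and $\cO^\bullet_{T,\gamma}=\cO^\bullet_{T',\gamma}/(\chi)$, the first map becomes \eqref{change}, and we obtain the stated sequence.
\end{proof}

\begin{example}
Let $X=S^V$ be the one-point compactification of a complex representation. By Lemma \ref{fixed}, $L_\gamma X$ is the compactification of the complex $T$-representation $V^B$. Its Thom class shows that the condition in Theorem C(i) holds, so $\Ell^\bullet_G(S^V)$ is cocartesian.
\end{example}

\subsection{Proof that $L_\delta X\subset L_\gamma X$ for $\delta$ near $\gamma$}\label{fourier}

We need only the following easy case of Mostow's embedding theorem.

\begin{lemma}\label{embed}
A finite $G$-complex $X$ admits an injective $G$-map $j:X\to V$ to a finite-dimensional complex representation.
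\end{lemma}

\begin{proof}
Let $X$ be obtained from $X'$ by attaching a cell $O\times D^d$ along $\psi$, where $O$ is an orbit. By induction and (F2) there are injective $G$-maps $j':X'\to V'$ and $i:O\to V''$. Define $j:X\to V'\oplus\C\oplus\C^d\oplus V''$ to be $(j',0,0,0)$ on $X'$, and on the cell put
\[
j(o,y)=\big(|y|\,j'\psi(o,y/|y|),\ r,\ ry,\ r\,i(o)\big),\qquad r=1-|y|,
\]
with first entry zero when $y=0$. The second entry is nonzero exactly on the open cell, and there the last three entries determine $(o,y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nbhd}]
Take $j:X\to V$ as in Lemma \ref{embed}. Diagonalise the action of $A$ on $V$, and extend its weights to characters $\chi_1,\dots,\chi_n$ of $T$. The coordinates of $j$ then satisfy $j_k(x\rho(a))=e(\chi_k(a))\,j_k(x)$ for $a\in A$. So for $f\in LX$ the continuous function
\[
t\longmapsto j_k\big(f(t(p))\big)\,e(-\chi_k(t))
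\]
on $T$ descends to $T/A=\bT^2$. Its Fourier coefficients are
\[
c_{k,m}(f)=\int_T j_k\big(f(t(p))\big)\,e(-\chi_{k,m}(t))\,dt,\qquad\chi_{k,m}:=\chi_k-m_1\theta_1-m_2\theta_2,\quad m\in\Z^2 .
\]
These numbers determine $f$, because $j$ is injective and the $T$-orbit of $p$ meets every fibre of $P$. By invariance of Haar measure,
\[
c_{k,m}(f\circ s)=e(\chi_{k,m}(s))\,c_{k,m}(f)\qquad\text{for }s\in T .
\]
Thus a frame $\delta$ fixes $f$ if and only if $c_{k,m}(f)=0$ whenever $\chi_{k,m}\delta\neq0$.

By \eqref{basis}, we may let $w_k(\delta)\in\R^2$ be the coordinate vector of $\chi_k\delta$ in the basis $\theta_1\delta,\theta_2\delta$ of $\omega$. The function $w_k:\Fr(T)\to\R^2$ is continuous and $\C^\times$-invariant, and $\chi_{k,m}\delta=0$ if and only if $m=w_k(\delta)$. Therefore
\begin{equation}\label{support}
L_\delta X=\{f\in LX\mid c_{k,m}(f)=0\text{ whenever }m\neq w_k(\delta)\}.
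\end{equation}
Every subset of $\Z^2$ is closed in $\R^2$, so
\[
U:=\big\{\delta\in\Fr(T)\ \big|\ w_k(\delta)\notin\Z^2\setminus\{w_k(\gamma)\}\text{ for }k=1,\dots,n\big\}
\]
is a $\C^\times$-invariant open neighbourhood of $\gamma$. Let $\delta\in U$ and $f\in L_\delta X$. If $c_{k,m}(f)\neq0$, then $w_k(\delta)=m$ lies in $\Z^2$, which forces $m=w_k(\gamma)$. Hence $f\in L_\gamma X$ by \eqref{support}.
\end{proof}

\end{document}
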